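# On the number of $n$-ary quasigroups of growing arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-ary quasigroup of order $k$ is an $n$-ary operation on a $k$-set that is a bijection in each argument. Let $Q(n,k)$ be the number of such operations. Linial and Luria bounded $Q(n,k)$ from above, and Keevash showed that their bound is tight when $n$ is fixed. We prove that $\ln Q(n,k)=k^n(\ln k-n+O(\ln\ln k))$ uniformly for all $n\ge2$ and $k\ge n^{Cn}$, where $C$ is an absolute constant. If $k$ is a power of two, then $Q(n,k)=((1+o(1))k/e^n)^{k^n}$ in the same range. The range is best possible up to a factor $\ln n$ in the exponent. As a consequence, almost all these quasigroups are far from reducible, and almost all their ternary retracts are irreducible.

## 1. Introduction.

Krotov [8] found a reducibility test for $n$-ary quasigroups as a step towards a description of the irreducible ones. For order 4 the description was completed in [9]. For general orders, the basic questions are how many quasigroups there are and how much a typical one resembles a reducible one.

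Two regimes have been studied. When the order $k$ is small compared with the arity $n$, the known lower bounds come from switching small components of a reducible quasigroup. They give $\log_2Q(n,k)\ge(k/2)^n$ for even $k$, and less for odd $k$ [12]. When $n$ is fixed and $k\to\infty$, Potapov [11] proved $\ln Q(n,k)=\Theta(k^n\ln k)$. Keevash [6, Section 1.3] then proved

$$Q(n,k)=\big((1+o(1))\,k/e^n\big)^{k^n},$$

matching the upper bound of Linial and Luria [10]. His theorem does not say how large $k$ must be. In the related problem of Steiner systems, the explicit threshold in [7] is doubly exponential in the strength. We show that the second regime begins already at $\ln k=O(n\ln n)$, which is nearly as early as possible.

Let $\Sigma$ be a set of size $k$. Throughout, $n\ge2$, $N=n+1$, $[N]=\{1,\dots,N\}$ and $\lambda=\ln k$.

**Definition 1 ($n$-quasigroup).** The elements of $\Sigma^N$ are *cells*. A *line* of direction $i$ is a set of $k$ cells that differ only in coordinate $i$. An operation $\Sigma^n\to\Sigma$ is an *$n$-quasigroup* if its graph meets every line exactly once. We identify it with its graph. The number of $n$-quasigroups on $\Sigma$ is $Q(n,k)$.

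**Definition 2 (reducible, retract).** An $n$-quasigroup is *reducible* if, after a permutation of the arguments, it has the form $f_1(f_2(x_1,\dots,x_j),x_{j+1},\dots,x_n)$ with quasigroups $f_1,f_2$ and $2\le j<n$. Fixing all but $m+1$ coordinates of the graph gives an $m$-quasigroup, called a *retract*.

**Theorem 1.** *There is an absolute constant $C$ such that for all $n\ge2$ and $k\ge n^{Cn}$,*

$$\ln k-n-3\ln\ln k\ \le\ \frac{\ln Q(n,k)}{k^n}\ \le\ \ln k-n+\frac1{\ln k}.\tag{1}$$

*If $k$ is a power of two, then $3\ln\ln k$ can be replaced by $1/\ln k$.*

**Corollary.** *Let $n\ge3$, $k\ge n^{Cn}$ and $\delta=(n+4\ln\ln k)/\ln k$. All but a fraction $e^{-k^n}$ of the $n$-quasigroups of order $k$ have the following two properties.*

*(a) The quasigroup agrees with each reducible one on at most $\delta k^n$ inputs.*

*(b) For any four coordinates, at most a fraction $\delta$ of the ternary retracts on these coordinates are reducible.*

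**Remark 1.** By (1), $\ln Q(n,k)\sim k^n\ln k$ when $k\to\infty$ and $k\ge n^{Cn}$; also $\delta\to0$ in this range. The asymptotic formula fails if $k\le e^{cn}$ for a constant $c\ge1$. Indeed, the integrand in Lemma 4 below is then at most $(1-1/c)\ln k+\ln2$ on $[0,1/e]$.

**Remark 2.** The range between $e^{cn}$ and $n^{Cn}$ remains open, and the theorem says nothing about fixed orders. For fixed $n$, the term $3\ln\ln k$ can be replaced by $o(1)$ for all orders [6]. We do not know how to do this uniformly in $n$.

**Remark 3.** The general plan is due to Keevash [5,6]. One reserves part of an algebraic template, covers most other lines at random, covers the rest by a signed solution, and removes the negative cells by exchanges. Our first two rounds of exchanges are the splitting and elimination of [7]. The random process is a form of Rödl's nibble [13], with deliberate waste as in [1]. Pushing the uncovered part into nested small sets is the idea of iterative absorption [4].

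The new difficulty is quantitative. A random greedy process is expected to stall with a fraction about $k^{-1/n}$ of the lines uncovered [2], while each exchange involves $2^N$ cells. This suggests that $\ln k$ should be at least of order $n^2$. Lemma 3 lets us pass this barrier. We also need a signed solution and exchanges whose total cost is only $\lambda^{O(n)}$.

Section 2 collects five lemmas. Section 3 proves the theorem through five propositions and derives the corollary. Appendix A illustrates Lemma 3, and Appendix B lists the notation.

## 2. Auxiliary statements.

A *chain* is an integer-valued function on cells. We identify a set of cells with its indicator and write $[x]$ for the indicator of one cell. For a function $\Phi$ on cells and a line $\ell$, put $\partial\Phi(\ell)=\sum_{x\in\ell}\Phi(x)$. We write $\Phi\sim\Phi'$ if $\partial\Phi=\partial\Phi'$. The $n$-quasigroups are exactly the nonnegative chains with $\partial\Phi\equiv1$.

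Suppose that the alphabet is an elementary abelian 2-group. For $I\subseteq[N]$ and a word $v$, let $v_I$ agree with $v$ on $I$ and be zero elsewhere. For a symbol $d$, let $d\mathbf 1_I$ equal $d$ on $I$ and zero elsewhere. Put

$$s(x)=x_1+\dots+x_N,\qquad T=\{x:s(x)=0\},\qquad \tau_J(x)=x+s(x)\mathbf 1_J\quad(|J|\text{ odd}).$$

Each $\tau_J$ is a linear map into $T$. We write $\tau_j$ for $\tau_{\{j\}}$, and $\tau(\ell)$ for the unique point of $T$ on a line $\ell$.

**Lemma 1.** *For all words $x,v$ we have $\sum_{I\subseteq[N]}(-1)^{|I|}[x+v_I]\sim0$. In particular, $-[x]\sim P-\sum_{|J|\text{ odd}}[\tau_J(x)]$ for some chain $P\ge0$.*

**Proof.** On lines of direction $i$, the terms $I$ and $I\triangle\{i\}$ cancel. For the second claim take $v=s(x)\mathbf 1_{[N]}$. ▲

We use two standard tail bounds. The first follows from $e^t\le1+(e-1)t$ on $[0,1]$. The second is Bernstein's inequality for continuous-time martingales [15, Appendix B].

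**Lemma 2.** *(a) Let $\xi_1,\dots,\xi_m\in[0,b]$ be adapted random variables such that $\sum_j\mathbb E(\xi_j\mid\text{past})\le\mu$ always. Then $\mathbb P(\sum_j\xi_j\ge3\mu)\le e^{-\mu/b}$.*

*(b) Let $X_t$ be a martingale with jumps of size at most $b$ and predictable quadratic variation at most $v$. Then $\mathbb P(\sup_t|X_t-X_0|\ge\theta)\le2\exp\big(-\theta^2/(2v+2b\theta)\big)$.*

The next lemma is the source of the main gain. It gives weights that cover all lines, overcover only a sparse set of them, and do so equally in all directions. The alphabet it needs has size only polynomial in $N$.

Let $G$ be an elementary abelian 2-group of order $g\ge2$. For $y\in G^N$ with $s(y)=0$, let $\nu(y)$ be the number of zeros among the $2N-3$ elements

$$y_1,\dots,y_N\qquad\text{and}\qquad y_1+\dots+y_l\quad(2\le l\le N-2).$$

Call $y$ *active* if $\nu(y)>0$, and *inactive* otherwise. At most a fraction $2N/g$ of the words with $s(y)=0$ are active.

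**Lemma 3.** *There is a chain $\omega\ge0$ on $G^N$ such that*

*(a) $\partial\omega(\ell)=1+g\,\nu(\tau(\ell))$ for every line $\ell$;*

*(b) if $\omega(y)>0$, then $\tau_j(y)$ is inactive for at most one $j$.*

**Proof.** Write $y_{<i}=y_1+\dots+y_{i-1}$ and $y_{>i}=y_{i+1}+\dots+y_N$. Put

$$\omega(y)=\#\{i:y_i=0\}+g\cdot\#\{i:\ 1<i<N,\ y_{<i}=y_i=y_{>i}\}.$$

Let $\ell$ have direction $j$, and let $c=\tau(\ell)$. The first term contributes $1+g\,\#\{i\ne j:c_i=0\}$ to $\partial\omega(\ell)$. In the second term, the condition with index $i$ holds at no more than one cell of $\ell$. It holds at one cell exactly when

- $c_1+\dots+c_i=0$, if $i<j$;
- $c_j=0$, if $i=j$;
- $c_1+\dots+c_{i-1}=0$, if $i>j$.

As $i$ runs from $2$ to $N-1$, we obtain the condition $c_j=0$ and the conditions $c_1+\dots+c_l=0$ for $2\le l\le N-2$, once each. This includes the cases $j=1$ and $j=N$, and proves (a).

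If $y_i=0$, then $\tau_j(y)$ is active for all $j\ne i$. If the second term is positive at $y$, then every line through $y$ has $\partial\omega\ge g>1$, so all $\tau_j(y)$ are active by (a). ▲

The following is the entropy bound of Linial and Luria [10]. We include the proof because we need its dependence on $n$.

**Lemma 4.** $\displaystyle k^{-n}\ln Q(n,k)\le\int_0^1\ln(1+kt^n)\,dt\le\ln k-n+(n+2)k^{-1/n}.$

**Proof.** Give the inputs independent uniform labels from $[0,1]$. Reveal a uniformly random quasigroup $f$ in decreasing order of the labels. Fix $f$ and an input $x$ with label $t$. Each symbol other than $f(x)$ is the value of $f$ at $n$ neighbours of $x$. It remains possible at $x$ only if none of them has been revealed, which has probability $t^n$. The chain rule for entropy and Jensen's inequality give the first bound.

The integral equals $\ln k-n+\int_0^1\ln(1+k^{-1}t^{-n})\,dt$. The last term is at most $k^{-1/n}\int_0^\infty\ln(1+u^{-n})\,du\le(n+2)k^{-1/n}$. ▲

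To pass from powers of two to all orders, we use the singular direct product of Sade [14].

**Lemma 5.** *If $b\ge3$ and $0\le u\le m$, then $Q(n,bm+u)\ge Q(n,m)^{(b-1)^n}$.*

**Proof.** Take $b$ classes of $m$ symbols and $u$ extra symbols. Let $\circ$ be an idempotent binary quasigroup on the set of classes. Define a binary quasigroup $*$ on all symbols as follows. For distinct classes $v,v'$, it is a Latin square with rows $v$, columns $v'$ and symbols $v\circ v'$. On each class together with the extra symbols, it is a quasigroup of order $m+u$ containing one fixed subquasigroup on the extra symbols. Such a quasigroup exists because $u\le m$ [3].

Consider $(\cdots(x_1*x_2)*\cdots)*x_n$. There are $b(b-1)^{n-1}$ tuples of classes $(v_1,\dots,v_n)$ in which each $v_{l+1}$ differs from $(\cdots(v_1\circ v_2)\circ\cdots)\circ v_l$. On each of these boxes the operation is an $n$-quasigroup of order $m$ with values in one class. These quasigroups can be replaced independently. ▲

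## 3. Theorem proof.

Until the end of Proposition 5, we assume that $k=2^a\ge\lambda^{5000N}$ and that $k$ exceeds a large absolute constant. In particular, $N\le\lambda$ and $N4^Nk^N\le e^{\lambda^2/2}$. The last inequality covers all our union bounds.

Let $G$ be an elementary abelian 2-group of order $g$, where $\lambda^6\le g<2\lambda^6$. Make $\Sigma$ an elementary abelian 2-group and write

$$\Sigma=\Sigma_1\oplus\Sigma_2\oplus\Sigma_3\oplus\Sigma_4,\qquad \Sigma_1=G^N,\quad\Sigma_2=G^{80N},\quad\Sigma_3=G^{162N}.$$

Then $q=|\Sigma_4|\ge g^{350N}$. Put

$$M=|\Sigma_2|=g^{80N},\qquad\theta=g^{-81N},\qquad\pi=g^{-83N},\qquad\rho=\lambda^{-3}.$$

Let $U$ be the set of symbols whose component in $\Sigma_1=G^N$ has a zero entry. Then $|U|\le Nk/g$, and

$$\text{for any }u_1,\dots,u_N\in\Sigma\text{ there is }\alpha\in\Sigma_1\text{ with }u_j+\alpha\in U\text{ for all }j.\tag{2}$$

Indeed, let the $j$th entry of $\alpha$ cancel the $j$th entry of $u_j$. Let $T_U$ consist of the points of $T$ having a coordinate in $U$. A line $\ell$ is *reserved* if $\tau(\ell)\in T_U$.

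A *track* is a set $\{c+d\mathbf 1_V:d\in\Sigma_2\}$, where $c\in T$ and $V\subseteq[N]$ is nonempty and of even size. It consists of $M$ points of $T$. A multiset in $T$ is *$\gamma$-sparse* if it has at most $\gamma M$ elements on every track.

We first cover the unreserved lines fractionally. A *schedule* is a family of nonnegative real functions $w_t$ on cells, $0\le t\le t^*$, that is piecewise constant in $t$ and invariant under translations by $\Sigma_4^N$. The *level* of a line is

$$p_t(\ell)=p_0(\ell)-\int_0^t\partial w_u(\ell)\,du,$$

where $p_0$ is $0$ on reserved lines and $1$ on the others.

**Proposition 1.** *There is a random schedule with the following properties.*

*(i) For $t<1-\rho$, the function $w_t$ equals $1/k$ on a fixed set of at least $(1-2\lambda^{-4})k^N$ cells and vanishes elsewhere.*

*(ii) Reserved lines keep level $0$, and the other lines keep level at least $\theta$. If $w_t(x)>0$, then $\prod_{\ell\ni x}p_t(\ell)\ge\pi$.*

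*(iii) If $\ell_1,\dots,\ell_m$ are distinct parallel lines and all $\tau(\ell_j)$ lie on one track, then $\mathbb E\prod_j(2\theta+p_{t^*}(\ell_j))\le(4\theta)^m$.*

**Proof.** For (i), take the cells $x$ such that $x_j\notin U$ and $x_j+s(x)\notin U$ for all $j$. They form a fraction at least $1-2N^2/g$ of all cells. A line through $c\in T_U$ contains none of them. A line through $c\in T\setminus T_U$ contains

$$\#\{d\in\Sigma: c_j+d\notin U\text{ for all }j\}$$

of them. So at time $1-\rho$ the level of an unreserved line $\ell$ is at least $\rho$. It depends only on the $\Sigma_1$-components of $\tau(\ell)$, and not on the direction.

Write $\Gamma_0=\Sigma_3\oplus\Sigma_4$ and $\Gamma_l=G\oplus\Gamma_{l+1}$, so that $\Gamma_{162N}=\Sigma_4$. An *$l$-block* with origin $o\in T$ is a coset $B=o+\Gamma_l^N$. A line $\ell$ meets $B$ exactly when $\tau(\ell)\in B$. The block splits into the cubes $B_y=o+y+\Gamma_{l+1}^N$, $y\in G^N$. The cubes with $s(y)=0$ are $(l+1)$-blocks, with origins $o+y$. A line of direction $j$ meets $B_y$ exactly when it meets $B_{\tau_j(y)}$.

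To *spend* an amount $\xi$ on a cube means to let $w_t$ be the indicator of the cube until the levels of the lines meeting it have dropped by $\xi$.

Choose the origin of each unreserved $0$-block independently and uniformly among its points in $T$. Apply the following recursive procedure to each of these blocks. Its input is an $l$-block $B$ all of whose lines have the same level. If $l=162N$, it does nothing. Otherwise it makes three steps.

1. For each inactive $y$, spend on $B_y$ until its lines have level $g^{-2}+\theta$.
2. For each $y\in G^N$, spend $g^{-2}\omega(y)$ on $B_y$.
3. For each active $y$, apply the procedure to $B_y$.

By Lemma 3(a), Step 2 leaves the lines of inactive blocks at level $\theta$. It lowers all lines of an active block by the same amount, which is at most $2N/g$. So the recursion is well defined. Since $162N\cdot2N/g\le\rho/2$, every block passed to the procedure has level at least $\rho/2\ge g^{-2}+\theta$.

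The product in (ii) is at least $\rho^N$ before time $1-\rho$, and at least $g^{-2N}$ in Step 1. In Step 2 it is at least $\theta(\rho/2)^n$, by Lemma 3(b). All three bounds exceed $\pi$.

An unreserved line ends at level $\theta$ unless it meets an active block at every depth. This has probability at most $(2N/g)^{162N}\le\theta$. Hence each factor in (iii) has expectation at most $4\theta$. The factors are independent, because distinct points of a track lie in distinct $0$-blocks. ▲

Next we round the schedule by a continuous-time random process. Initially the unreserved lines are *alive*. A cell $x$ all of whose lines are alive is *chosen* at rate

$$r_t(x)=\frac{(1-\theta)\,w_t(x)}{\prod_{\ell\ni x}p_t(\ell)},$$

and then its $N$ lines die. For all other cells, $r_t(x)=0$. Put $h_t(\ell)=\partial w_t(\ell)/p_t(\ell)$. An alive line $\ell$ is also *wasted*, that is, dies alone, at rate $h_t(\ell)-\partial r_t(\ell)$. Thus every alive line dies at rate exactly $h_t(\ell)$.

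We need a stopping rule to keep the waste rates nonnegative. A *segment* $\sigma$ of a line $\ell$ is the set of its cells whose free coordinate lies in a given coset of $\Sigma_4$. Ignore the segments on which $w_t$ always vanishes. For the others, let $t_\sigma$ be the supremum of the times at which $w_t>0$ on $\sigma$. Let $\chi_t$ be the indicator of being alive. For $t\le t_\sigma$ put

$$X_t(\sigma)=\sum_{x\in\sigma}Y_t(x),\qquad Y_t(x)=\frac1q\prod_{\ell'\ni x,\ \ell'\ne\ell}\frac{\chi_t(\ell')}{p_t(\ell')}.$$

The process is *stopped*, and all rates become zero, as soon as $|X_t(\sigma)-1|\ge\theta$ for a segment of an alive line with $t\le t_\sigma$. Since $w_t$ is constant on segments, before that moment every alive line satisfies

$$(1-2\theta)h_t(\ell)\le\partial r_t(\ell)\le h_t(\ell).\tag{3}$$

Let $A$ be the set of chosen cells. It meets every line at most once and misses the reserved lines.

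**Proposition 2.** *With probability at least $1-1/k$ the following event $\mathcal E$ occurs. The process is not stopped, and for every track at most $\lambda^3$ unreserved lines $\ell$ with $\tau(\ell)$ on the track miss $A$.*

**Proof.** Fix the schedule and a segment $\sigma\subseteq\ell$. Between deaths, $Y_t(x)$ grows at rate $Y_t(x)\sum_{\ell'}h_t(\ell')$, where $\ell'$ runs over the lines through $x$ other than $\ell$. Define $X'_t$ to start at $1$, to have the same continuous growth as $X_t(\sigma)$, and to lose $Y_{t-}(x)$ for each dying line $\ell'\ne\ell$ through a cell $x\in\sigma$. Up to the stopping time, $X'_t$ is a martingale.

Two lines through $x$ die simultaneously only when $x$ is chosen, and this kills $\ell$. So $X'_t=X_t(\sigma)$ as long as $\ell$ is alive.

Each event kills at most $N$ lines, and each line other than $\ell$ meets $\sigma$ at most once. By Proposition 1(ii), the jumps of $X'$ are therefore at most $N/(q\pi)$. The product $\Pi_t=\prod_{\ell'}p_t(\ell')$ is the same for all $x\in\sigma$, and $X_t(\sigma)\le1/\Pi_t$. Hence the predictable quadratic variation is at most

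$$\frac N{q\pi}\int_0^{t_\sigma}\frac{\sum_{\ell'}h_t(\ell')}{\Pi_t}\,dt=\frac N{q\pi}\Big(\frac1{\Pi_{t_\sigma}}-1\Big)\le\frac N{q\pi^2}.$$

By Lemma 2(b), the segment stops the process with probability at most $2\exp(-q\pi^2\theta^2/4N)\le e^{-\lambda^2}$. So the process is stopped with probability at most $1/(2k)$.

For an unreserved line $\ell$, let $f_t(\ell)$ equal $1$ if $\ell$ has been wasted, $0$ if it contains a chosen cell, and $2\theta+p_{t^*}(\ell)/p_t(\ell)$ if it is alive. By (3), the waste rate is at most $2\theta h_t(\ell)$, so $f_t(\ell)$ is a supermartingale up to the stopping time. Parallel lines never die simultaneously, so a product of the $f_t(\ell)$ over parallel lines is also a supermartingale.

Now let $\ell_1,\dots,\ell_m$ be unreserved lines as in Proposition 1(iii). It follows that the probability that the process is not stopped and all these lines miss $A$ is at most $(4\theta)^m$. Take $m=\lceil\lambda^2\rceil$. For a given track and direction there are at most $M^m$ such sets of lines, and $(4\theta M)^m\le e^{-\lambda^2}$. A union bound over tracks and directions finishes the proof, since $N\lambda^2\le\lambda^3$. ▲

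We now cover the remaining lines exactly, allowing negative coefficients. The *shadow* of a cell $x$ is the multiset of the $2^n$ points $\tau_J(x)$ with $|J|$ odd. The shadow of a chain $\Phi$ consists of $|\Phi(x)|$ copies of the shadow of each cell $x$.

**Proposition 3.** *Let $\Phi_0$ be a chain such that $\partial\Phi_0$ takes only the values $0$ and $1$. Suppose that for every track at most $\lambda^3$ lines $\ell$ with $\tau(\ell)$ on the track have $\partial\Phi_0(\ell)=1$. Then $\Phi_0\sim\Phi$ for a chain $\Phi$ whose shadow is $g^{-18N}$-sparse.*

**Proof.** Choose a subgroup $K\le\Sigma_2$ of order $Z=g^{20N}$, so that $M=Z^4$. For $i\ne j$, an *$(i,j)$-strip* is a set $x+\Sigma\mathbf 1_{\{i\}}+K\mathbf 1_{\{j\}}$. It is a union of $Z$ parallel lines whose points in $T$ lie on one track. So the sum of $\Phi_0$ over any strip lies between $0$ and $\lambda^3$. We first match these sums and then correct the individual lines.

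*Step 1. A sparse subgroup.* Let $\varphi:\Sigma\to\mathbb F_Z$ be an additive map that is bijective on $K$. Choose $\zeta_1,\dots,\zeta_N\in\mathbb F_Z$ linearly independent over $\mathbb F_2$, and put

$$T'=\Big\{x\in T:\sum_j\zeta_j\varphi(x_j)=0\Big\}.$$

Every nonempty sum of the $\zeta_j$ is nonzero. Hence every coset of $T'$ meets every strip exactly once, and every coset inside $T$ meets every track in $M/Z$ points. Each $\tau_J$ acts on a coset of $T'$ as a translation.

*Step 2. Haar functions.* Take a sequence of subgroups $\Sigma=K_0\supset K_1\supset\dots\supset K_a=0$ that contains $K$, each of index 2 in the preceding one. Fix $e_l\in K_{l-1}\setminus K_l$. The Haar basis of functions on $\Sigma$ consists of the constant $1$, of *rank* $0$, and the following functions of rank $l=1,\dots,a$. For each coset $\Delta$ of $K_{l-1}$, choose a coset $\Delta^+\subset\Delta$ of $K_l$, and take the function equal to $1$ on $\Delta^+$, to $-1$ on $\Delta^++e_l$, and to $0$ elsewhere. For the constant, put $\Delta=\Delta^+=\Sigma$.

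The products $\psi(x)=\prod_j\psi_j(x_j)$ of Haar functions are orthogonal with respect to $\langle\psi,\psi'\rangle=\sum_x\psi(x)\psi'(x)$. Call $\psi$ *global* if there are $i\ne j$ such that $\psi_i$ is constant and $\psi_j$ is constant on the cosets of $K$. Such a function is constant on $(i,j)$-strips. The global functions span the indicators of all strips, and lowering ranks preserves the property of being global.

Let $\psi$ be global, with ranks $l_j$ and cosets $\Delta_j,\Delta_j^+$. Put $S=\{j:l_j>0\}$ and $\Delta^+_\psi=\prod_j\Delta_j^+$. For $u\in\Delta_\psi^+$, define

$$\beta_{\psi,u}=\sum_{I\subseteq S}(-1)^{|I|}\Big[u+\sum_{j\in I}e_{l_j}\mathbf 1_{\{j\}}\Big].$$

Then $\sum_{u\in\Delta_\psi^+}\beta_{\psi,u}=\psi$ and $\langle\beta_{\psi,u},\psi\rangle=2^{|S|}$. Moreover, $\langle\beta_{\psi,u},\psi'\rangle=0$ if some $\psi'_j\ne\psi_j$ has rank at most $l_j$. For every global $\psi'$ we also have

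$$\Big\langle\sum_{u\in\Delta_\psi^+\cap T'}\beta_{\psi,u},\ \psi'\Big\rangle=\frac{\langle\psi,\psi'\rangle}{kZ}.\tag{4}$$

To see this, let $i,j$ witness that $\psi'$ is global. If $\psi'$ has smaller rank than $\psi$ in coordinate $i$ or $j$, then both sides vanish. Otherwise $\Delta_\psi^+$ is a union of $(i,j)$-strips, and $\langle\beta_{\psi,u},\psi'\rangle$ is constant on each of them. Each strip has $kZ$ cells, exactly one of them in $T'$.

*Step 3. Matching the strip sums.* Treat the global functions in order of nondecreasing sum of ranks. We maintain an integer chain $\Phi'$, initially $\Phi_0$, orthogonal to all functions already treated.

When $\psi$ is reached, $\langle\Phi',\psi\rangle$ is divisible by $2^{|S|}$. Indeed,

$$2^{|S|}\,1_{\Delta_\psi^+}=\prod_{j\in S}(\psi_j+1_{\Delta_j}),$$

and the right side is $\psi$ plus a combination of earlier functions, because $1_{\Delta_j}$ is spanned by Haar functions of rank less than $l_j$.

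Choose integers $c_u$, for $u\in\Delta_\psi^+\cap T'$, with sum $2^{-|S|}\langle\Phi',\psi\rangle$, each within $1$ of their mean $c$. Subtract $\sum_uc_u\beta_{\psi,u}$ from $\Phi'$. The new chain is orthogonal to $\psi$ and is still orthogonal to the earlier functions.

It remains to bound the coefficients. Let $E_\psi=\sum_u(c_u-c)\beta_{\psi,u}$ be the rounding error. There are at most $D=(2a+1)^N\le\lambda^{2N}$ choices of the ranks and of $I\subseteq S$. For each choice, the corresponding cells of all the chains $\beta_{\psi,u}$ used are distinct and lie in one coset of $T'$. So $\sum_\psi|E_\psi|$ has sum at most $D$ over every strip. By (4), when $\psi$ is reached,

$$\langle\Phi',\psi\rangle=\Big\langle\Phi_0-\sum_{\psi'\text{ earlier}}E_{\psi'},\ \psi\Big\rangle .$$

The support of $\psi$ is a disjoint union of $2^{|S|}|\Delta_\psi^+\cap T'|$ strips, on each of which $\psi$ is constant. Therefore $|c|\le\lambda^3+D$, and $|c_u|\le\lambda^{3N}$.

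Let $\Psi$ be the sum of all subtracted chains. Then $|\Psi|$ is bounded by a sum of at most $D\lambda^{3N}\le g^N$ indicators of cosets of $T'$. Hence its shadow is $2^Ng^N/Z$-sparse. The chain $\Phi_1=\Phi_0-\Psi$ has zero sum over every strip.

*Step 4. Matching the line sums.* We have $|\partial\Phi_1|\le2g^N$. For any direction and any track, the sum of $|\partial\Phi_1(\ell)|$ over the lines of that direction with $\tau(\ell)$ on the track is at most $\mu=2g^NM/Z$.

A *bundle* of direction $i$ is the set of lines of direction $i$ that meet a given coset of $K^N$. For each bundle, choose a symbol independently and uniformly from $\Sigma$. On each line $\ell$ of the bundle, put the coefficient $\partial\Phi_1(\ell)$ at the cell whose $i$th coordinate is this symbol. The resulting chain has the required sums on the lines of the bundle. Its sum on any line of another direction is zero, because the strip sums of $\Phi_1$ vanish. So the sum $\Psi'$ of these chains, over all bundles of all directions, satisfies $\Psi'\sim\Phi_1$.

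Fix $i$, $J$ and a track. The cell $x$ selected on a line $\ell$ of direction $i$ satisfies

$$\tau_J(x)=\tau(\ell)+s(x)\mathbf 1_{J\triangle\{i\}},$$

with $s(x)$ uniform in $\Sigma$. A translate of a track by a point of $T$ is a track. So the expected number of these points on our track, counted with multiplicity, is at most $\mu$.

If $\tau_J(x)$ lies on the track $c+\Sigma_2\mathbf 1_V$, then $x\in c+\Sigma\mathbf 1_V+\Sigma\mathbf 1_J$. On this set, the coordinates other than the $i$th are determined by at most two of them. So at most $Z^2$ lines of one bundle are involved, and one bundle contributes at most $2g^NZ^2$. By Lemma 2(a), the count exceeds $3\mu$ with probability at most $e^{-Z}$.

By a union bound, some choice makes all the counts at most $3\mu$. Then $\Phi=\Psi+\Psi'\sim\Phi_0$, and its shadow is $\gamma$-sparse with $\gamma=2^N(1+6N)g^N/Z\le g^{-18N}$. ▲

The next step moves all negative coefficients into $T_U$, without repetitions.

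**Proposition 4.** *Let $\Phi$ be a chain with $\partial\Phi\ge0$ whose shadow is $g^{-18N}$-sparse. Then $\Phi\sim P^+-P^-$, where $P^+$ is a nonnegative chain and $P^-$ is a subset of $T_U$.*

**Proof.** Regard $\Phi$ as a list of signed cells, with repetitions. We never cancel entries of the list. A *single exchange* with root $x$ and offset $v$ makes the replacement

$$\pm[x]\ \longmapsto\ \pm\sum_{I\ne\emptyset}(-1)^{|I|-1}[x+v_I].$$

A *double exchange* has two roots $x,x'$ on a line of direction $i$ and makes the replacement

$$[x]-[x']\ \longmapsto\ \sum_{I\ne\emptyset,\ i\notin I}(-1)^{|I|-1}\big([x+v_I]-[x'+v_I]\big).$$

By Lemma 1, both preserve $\partial$. Every offset will have the form $v=v^0+d$, where $v^0\in\Sigma_1^N$ is prescribed below and $d\in\Sigma_2^N$ is chosen afterwards. Membership in $U$ does not depend on $d$. We make three rounds.

*Round 1.* Apply a single exchange to every cell $x$ of the list. Use $v^0=(\alpha,\dots,\alpha)$, where $x_j+\alpha\in U$ for all $j$; see (2). Assign the new cell $x+v_{\{i\}}$ to the line of direction $i$ through $x$. It lies on this line and has the sign of $x$.

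*Round 2.* Since $\partial\Phi\ge0$, the negative cells assigned to a line can be paired with distinct positive cells assigned to the same line. Apply a double exchange to each pair, choosing $v^0$ as in Round 1. After this round, every negative cell has at least two coordinates in $U$.

*Round 3.* Apply a single exchange to every negative cell $z$. Let $z_i,z_j\in U$ with $i\ne j$, and put $s=s(z)$. By (2), choose $\alpha\in\Sigma_1$ and then $\beta\in\Sigma_1$ such that

$$z_i+s+\alpha,\quad z_j+\alpha,\quad z_j+s+\beta,\quad z_j+\alpha+s+\beta\ \in U.$$

Let $v^0$ equal $\beta$ in coordinate $i$ and $\alpha$ elsewhere.

The negative cells are now the cells $z+v_I$ with $|I|$ odd. The second claim of Lemma 1 gives $\Phi\sim P^+-P^-$, where $P^+\ge0$ and $P^-$ is the multiset of the points

$$\tau_J(z+v_I),\qquad |I|\text{ and }|J|\text{ odd}.\tag{5}$$

These points lie in $T_U$. To check this, compute modulo $\Sigma_2$. If $i\notin I$, then $s(z+v_I)=s+\alpha$, and coordinate $i$ of (5) is $z_i$ or $z_i+s+\alpha$. If $i\in I$, then $s(z+v_I)=s+\beta$, and coordinate $j$ of (5) belongs to $z_j+\{0,\alpha\}+\{0,s+\beta\}$. All these symbols are in $U$.

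It remains to choose the vectors $d$ so that the points (5) are distinct.

*Choice of the offsets.* Perform the exchanges one at a time. Let $Y$ be the multiset union of the shadows of all cells that have been on the list so far. An exchange adds at most $4^N$ points $\tau_J(x+v_I)$ to $Y$. Each of them is an affine function of $d$, in which $d_l$ for $l\in I$ enters through the term

$$d_l\,\mathbf 1_{J\triangle\{l\}}.\tag{6}$$

We claim that the following can be ensured for every exchange.

(∗) *The nonconstant functions take values outside the current $Y$, and different nonconstant functions take different values.*

Suppose that $Y$ is $g^{-9N}$-sparse and $d$ is uniform. By (6), a nonconstant function runs over a track as a suitable $d_l$ varies. So it takes a value in $Y$ with probability at most $g^{-9N}$. Two different functions agree with probability at most $1/M$. Thus (∗) fails with probability at most $4^Ng^{-9N}+16^N/M\le1/2$. We choose $d$ uniformly among the vectors satisfying (∗), and give up if $Y$ ceases to be $g^{-9N}$-sparse.

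Suppose that $Y$ is $\gamma$-sparse at the start of a round, where $g^{-18N}\le\gamma\le g^{-12N}$. There are at most $H=4^NNg^{2N}$ triples $(I,J,v^0)$. For a fixed triple, the points added in the round are

$$\tau_J(x)+\tau_J\big((v^0+d)_I\big),$$

where $x$ runs over some of the roots. The first terms form a submultiset of the $\gamma$-sparse multiset $Y$. For uniform $d$, the second term has the same distribution on $T$ for all these roots. So, with uniform $d$, the probabilities of hitting a given track sum to at most $\gamma M$.

Conditioning on (∗) at most doubles the probabilities, and each exchange contributes at most $H$ points. By Lemma 2(a), a track receives more than $6H\gamma M$ new points with probability at most $e^{-2\gamma M}$. By a union bound, the round can be completed with $Y$ remaining $7H\gamma$-sparse. Since $7H\le g^{3N}$, all three rounds can be completed subject to (∗).

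*Distinctness after Round 2.* We show that the points $\tau_j(z)$, where $z$ is negative after Round 2 and $j\in[N]$, are pairwise distinct.

For a cell $x+v_I$ created in Round 1 or 2, we have $\tau_j(x+v_I)=\tau_j(x+v_{I\setminus\{j\}})$. If $I\setminus\{j\}\ne\emptyset$, give this point the *address* $(x,I\setminus\{j\},j)$, where $x$ denotes the root as an entry of the list. In a double exchange of direction $i$, identify the addresses $(x,I,i)$ and $(x',I,i)$. Every address then belongs to exactly two new cells, and they have opposite signs.

By (6), an addressed point is a nonconstant function of $d$, whose linear part determines the last two components of the address. By (∗), the addresses of Round 1 give distinct points. In particular, the roots of a double exchange satisfy $\tau_j(x)\ne\tau_j(x')$ for $j\ne i$. So distinct addresses within a double exchange also give distinct functions. Hence all addresses give distinct points.

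A negative cell has an unaddressed point only when $I=\{j\}$. Such cells from Round 1 were removed in Round 2. Such a cell from Round 2 is $x'+v_{\{j\}}$ with $j\ne i$. Its point equals $\tau_j(x')$, so it inherits a Round 1 address from the removed negative cell $x'$. Thus no address is used twice by the remaining negative cells, as required.

*Distinctness of the points (5).* By (6), the function (5) is constant only when $I=J=\{j\}$, and then it equals $\tau_j(z)$. These points are distinct and belong to $Y$ before Round 3.

For a nonconstant function, any nonzero term (6) determines $J$. The variables that occur determine $I$ if $|J|\ge3$. They determine $I\setminus J$ if $|J|=1$, and this suffices because $|I|$ is odd. So different pairs $(I,J)$ give different nonconstant functions, and (∗) finishes the proof. ▲

We can now complete the random set $A$ to a quasigroup and count the results.

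**Proposition 5.** $\ln Q(n,k)\ge k^n(\lambda-n-1/\lambda)$.

**Proof.** On the event $\mathcal E$, the chain $\Phi_0=T-T_U-A$ satisfies the hypothesis of Proposition 3. By Propositions 3 and 4, $\Phi_0\sim P^+-P^-$. Then

$$A+P^++(T_U-P^-)$$

is a nonnegative chain equivalent to $T$. So on $\mathcal E$ the set $A$ is contained in an $n$-quasigroup.

For the count we use only the times $t\le t_0=1-\rho$. Let $m_t$ be the number of cells chosen by time $t$, and let $R_t=\sum_xr_t(x)$. Put

$$W_t=(1-t)^{k^n-m_t}\exp\Big(\int_0^tR_u\,du\Big)\prod_x\frac1{r(x)},$$

where $x$ runs over the cells chosen by time $t$, and $r(x)$ is the rate of $x$ just before it was chosen.

Fix an $n$-quasigroup $F$. Let $W_t^F$ equal $W_t$ while all chosen cells lie in $F$, and $0$ afterwards. The drift of $W^F_t$ is

$$W^F_t\cdot\frac{\#\{x\in F:r_t(x)>0\}-(k^n-m_t)}{1-t}\le0.$$

So $\mathbb E\,W^F_{t_0}\le1$. Summing over $F$, we obtain

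$$\mathbb E\,(W_{t_0}1_{\mathcal E})\le Q(n,k).\tag{7}$$

For $t<t_0$, unreserved lines have level at least $1-t$. So every nonzero rate $r_t(x)$ lies between $1/(2k)$ and $1/(k(1-t)^N)$. By (3), $R_t\le k^n/(1-t)$. In particular, $\ln W_{t_0}\le2\lambda k^n$ always.

For an unreserved line, $\chi_t(\ell)/p_t(\ell)$, frozen at the stopping time, is a martingale with mean $1$ that is bounded by $1/\rho$. Sum (3) over the lines of one direction, and use Propositions 1(i) and 2. This gives

$$\mathbb E R_t\ge(1-2\theta)\Big(1-\frac1{k\rho}\Big)(1-2\lambda^{-4})\,k^n\ge(1-\rho)k^n.$$

The function $\lambda+1-\ln\rho+N\ln(1-t)$ is positive on $[0,t_0]$. Therefore

$$\begin{aligned}
\mathbb E\ln W_{t_0}&=k^n\ln\rho+\mathbb E\int_0^{t_0}\sum_xr_t(x)\big(1-\ln\rho-\ln r_t(x)\big)\,dt\\
&\ge k^n\Big(\ln\rho+(1-\rho)\int_0^{t_0}\big(\lambda+1-\ln\rho+N\ln(1-t)\big)\,dt\Big)\\
&\ge k^n(\lambda-n-3\lambda^{-2}).
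\end{aligned}$$

Since $\mathbb P(\mathcal E)\ge1-1/k$, it follows that $\mathbb E(\ln W_{t_0}\mid\mathcal E)\ge k^n(\lambda-n-4\lambda^{-2})$. Jensen's inequality and (7) finish the proof. ▲

**Proof of Theorem 1.** If $C$ is large enough, then $k\ge n^{Cn}$ implies that $k$ is large and $k\ge\lambda^{5001N}$. Lemma 4 gives the upper bound in (1). Proposition 5 gives the lower bound for powers of two.

For general $k$, take a power of two $m$ with $\lambda^2\le k/m<2\lambda^2$, and write $k=bm+u$ with $0\le u<m$. Proposition 5 applies to the order $m$, and $(b-1)m\ge(1-2\lambda^{-2})k$. By Lemma 5,

$$\ln Q(n,k)\ge(1-2n\lambda^{-2})\,k^n(\ln m-n-1)\ge k^n(\lambda-n-3\ln\lambda).\qquad▲$$

**Proof of the Corollary.** There are at most $2^nk^{2k^{n-1}}$ reducible $n$-quasigroups. So at most

$$2^nk^{2k^{n-1}}\cdot2^{k^n}\cdot k^{(1-\delta)k^n}$$

quasigroups violate (a).

For given four coordinates, a quasigroup is determined by its $k^{n-3}$ retracts on them. Each retract has at most $k^{k^3}$ possibilities, of which at most $3k^{2k^2}$ are reducible. So at most

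$$N^4\big(6k^{2k^2}\big)^{k^{n-3}}k^{(1-\delta)k^n}$$

quasigroups violate (b).

The sum of the two bounds is at most $e^{k^n}k^{(1-\delta)k^n}=\exp\big(k^n(\lambda-n-4\ln\lambda+1)\big)$. By (1), this is at most $e^{-k^n}Q(n,k)$. ▲

## Appendix A. An example

We spell out Lemma 3 for ternary quasigroups, that is, for $N=4$. Let $\{\,\cdot\,\}$ be $1$ if the condition inside holds and $0$ otherwise. Then $\omega=\omega_1+\omega_2+\omega_3$, where

$$\omega_1=\sum_{i=1}^4\{y_i=0\},\qquad\omega_2=g\{y_1=y_2=y_3+y_4\},\qquad\omega_3=g\{y_1+y_2=y_3=y_4\}.$$

On the line of direction $j$ through $c\in T$, the sum of $\omega_1$ is $1+g\sum_{i\ne j}\{c_i=0\}$. This depends on $j$. With $\omega_1$ alone, the lines of an active block would end at different levels, and the recursion of Proposition 1 could not continue. The other two terms have the following line sums.

| direction | $\partial\omega_2$ | $\partial\omega_3$ |
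|---|---|---|
| 1 | $g\{c_1=0\}$ | $g\{c_1+c_2=0\}$ |
| 2 | $g\{c_2=0\}$ | $g\{c_1+c_2=0\}$ |
| 3 | $g\{c_1+c_2=0\}$ | $g\{c_3=0\}$ |
| 4 | $g\{c_1+c_2=0\}$ | $g\{c_4=0\}$ |

In every direction the total is $1+g\sum_i\{c_i=0\}+g\{c_1+c_2=0\}=1+g\nu(c)$.

## Appendix B. Notation list

- $N=n+1$, $\lambda=\ln k$; $Q(n,k)$ is the number of $n$-quasigroups of order $k$.
- $\partial\Phi(\ell)$ is the sum of $\Phi$ over the line $\ell$; $\Phi\sim\Phi'$ means $\partial\Phi=\partial\Phi'$.
- $v_I$ is the word $v$ with the entries outside $I$ replaced by zero; $d\mathbf 1_I$ has $d$ on $I$ and zero elsewhere.
- $s(x)=\sum_jx_j$, $T=\{s=0\}$, $\tau_J(x)=x+s(x)\mathbf 1_J$; $\tau(\ell)$ is the point of $T$ on $\ell$.
- $\lambda^6\le g<2\lambda^6$, $Z=g^{20N}$, $M=g^{80N}$, $\theta=g^{-81N}$, $\pi=g^{-83N}$, $\rho=\lambda^{-3}$, $q=|\Sigma_4|$.
- $T_U$ is the reserved part of $T$.
- $w_t$ is the schedule, $p_t$ the level of a line, $h_t$ its death rate, and $r_t$ the rate of a cell.

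## References

1. N. Alon, J. H. Kim, J. Spencer, Nearly perfect matchings in regular simple hypergraphs, Israel J. Math. 100 (1997) 171–187.
2. P. Bennett, T. Bohman, A natural barrier in random greedy hypergraph matching, Combin. Probab. Comput. 28 (2019) 816–825.
3. T. Evans, Embedding incomplete Latin squares, Amer. Math. Monthly 67 (1960) 958–961.
4. S. Glock, D. Kühn, A. Lo, D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, arXiv:1611.06827.
5. P. Keevash, The existence of designs, arXiv:1401.3665.
6. P. Keevash, The existence of designs II, arXiv:1802.05900.
7. P. Keevash, A short proof of the existence of designs, arXiv:2411.18291.
8. D. S. Krotov, On reducibility of $n$-ary quasigroups, Discrete Math. 308 (2008) 5289–5297; arXiv:math/0607284.
9. D. S. Krotov, V. N. Potapov, $n$-Ary quasigroups of order 4, SIAM J. Discrete Math. 23 (2009) 561–570.
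10. N. Linial, Z. Luria, An upper bound on the number of high-dimensional permutations, Combinatorica 34 (2014) 471–486.
11. V. N. Potapov, On the number of SQSs, latin hypercubes and MDS codes, arXiv:1510.06212.
12. V. N. Potapov, D. S. Krotov, On the number of $n$-ary quasigroups of finite order, Discrete Math. Appl. 21 (2011) 575–585.
13. V. Rödl, On a packing and covering problem, European J. Combin. 6 (1985) 69–78.
14. A. Sade, Produit direct-singulier de quasigroupes orthogonaux et anti-abéliens, Ann. Soc. Sci. Bruxelles Sér. I 74 (1960) 91–99.
15. G. R. Shorack, J. A. Wellner, Empirical Processes with Applications to Statistics, Wiley, New York, 1986.
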